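\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\la{\langle}
\def\ra{\rangle}
\def\dd{{\rm d}}
\def\1{\mathbf{1}}
\def\hg{\widehat\gamma}
\def\eps{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Supercritical Superprocesses without Discrete Spectrum:
Local Normalization and an $L\log\log L$ Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical super-Brownian motion or branching Brownian motion in $\R^d$ with finite mean. We prove that the mass of a ball always converges in probability to a non-degenerate limit after an explicit deterministic normalization. Almost sure convergence holds, with this or any other normalization, if and only if the branching law satisfies an $L\log\log L$ condition. Both results are proved for a general class of spatial motions whose heat kernels decay polynomially. Thus the Seneta--Heyde strong law of Ren, Song and Zhang, which needs only a first moment, does not extend to continuous spectrum as it stands, and we find the exact condition under which it does. We also prove that the almost sure local limit theorem holds uniformly on $\R^d$ if and only if an $L(\log L)^{d/2}$ condition is satisfied.
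\end{abstract}

\section{Introduction}

Consider a Galton--Watson process $Z_n$ whose offspring number $L$ has mean in $(1,\infty)$. By the Kesten--Stigum theorem, $Z_n$ grows like its expectation exactly when $E(L\log L)<\infty$. This condition only decides which normalization is the right one. Seneta \cite{Sen} and Heyde \cite{Hey} showed that there are always constants $c_n$ for which $c_nZ_n$ has a non-degenerate almost sure limit. Their theorem was carried over to continuous state processes by Grey \cite{Grey}, to finitely many types by Hoppe \cite{Hop}, and to branching diffusions in bounded domains by Hering \cite{Her}. Ren, Song and Zhang \cite{RSZ} proved it for superprocesses with an intrinsically ultracontractive mean semigroup. They also showed that a single normalization works for a large class of test functions, so that the spatial distribution of the population converges almost surely with no moment beyond the first.

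The spatial results just mentioned use the discreteness of the spectrum of the mean generator. The problem of removing this hypothesis is raised in \cite[Section 7]{RSZ}, where super-Brownian motion in $\R^d$ is named as a case that is not covered. Under $L\log L$ type conditions or stronger ones, much is known. For processes with a positive recurrent mean semigroup, see \cite{AH,EHK,EKW} and the recent papers \cite{AD,BBC}. For continuous spectrum, the first strong law is Watanabe's theorem \cite{Wat} on branching Brownian motion. Local limit theorems for branching random walks were obtained by Asmussen and Kaplan \cite{AK} and by Biggins \cite{Big90,Big92}. Laws of large numbers for super-Brownian motion and super-stable processes are due to Engl\"ander \cite{Eng}, Wang \cite{Wang}, and Kouritzin and Ren \cite{KR}. These theorems normalize by the mean, so they give no non-degenerate limit when $L\log L$ fails.

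In this paper we solve the problem for super-Brownian motion and for a general class of processes containing it. The answer involves a new moment condition. For branching Brownian motion in any dimension and any ball $B$, it reads
\[
\lim_{t\to\infty}\frac{(2\pi t)^{d/2}X_t(B)}{X_t(\R^d)}=|B|\ \mbox{ a.s. on survival}
\quad\Longleftrightarrow\quad E\big(L\log\log (L+3)\big)<\infty .
\]
When the condition fails, $X_t(B)$ still has a Seneta--Heyde norming in probability, but no deterministic norming gives an almost sure limit.

\subsection{Processes and assumptions}

Let $E$ be a locally compact separable metric space, and let $\xi=\{\xi_t,\Pi_x\}$ be a conservative Feller process on $E$ with semigroup $P_t$. We write $C_c(E)$ for the continuous functions with compact support, $C_c^+(E)$ for the non-negative ones, $\la f,\mu\ra=\int f\,\dd\mu$ and $\|\mu\|=\mu(E)$. We treat two kinds of process $X=\{X_t,\G_t,\P_\mu\}$ together. The symbol $\P_\mu$ also denotes expectation.

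\begin{description}
\item[(S)] $X$ is the c\`adl\`ag strong Markov superprocess (see \cite{Li}) with spatial motion $\xi$ and branching mechanism $-\alpha(x)z+zk(z)$, where
\[
k(z)=\beta z+\frac1z\int_{(0,\infty)}(e^{-z\theta}-1+z\theta)\,n(\dd\theta).
\]
Here $\alpha$ is bounded and continuous, $\beta\ge0$ and $\int(\theta\wedge\theta^2)\,n(\dd\theta)<\infty$. The initial state $\mu$ is a nonzero finite measure.

\item[(P)] $X$ is a system of particles which move independently as $\xi$. At rate $\beta_0$, each particle is replaced by $L$ particles at the same place, where $1<EL<\infty$. We let $n$ be $\beta_0$ times the law of $L-1$, and put $\alpha=\beta_0(EL-1)$ and
\[
k(z)=\beta_0z^{-1}E\big[(1-z)^L-1+Lz\big]\quad(0<z\le1),\qquad k(z)=k(1)\quad(z>1).
\]
The initial state $\mu$ is a nonzero finite point measure.
\end{description}

In both cases $k$ is continuous and non-decreasing with $k(0)=0$, and $zk(z)$ is locally Lipschitz. For bounded Borel $g\ge0$, let $V_tg$ be the locally bounded non-negative solution of
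\[
V_tg=P_tg+\int_0^tP_s\big[(\alpha-k(V_{t-s}g))V_{t-s}g\big]\,\dd s .
\]
Put $\iota(z)=z$ in case (S) and $\iota(z)=-\log(1-z)$ in case (P). Then
\begin{equation}\label{lap}
\P_\mu e^{-\la\iota(g),X_t\ra}=e^{-\la\iota(V_tg),\mu\ra},
\end{equation}
where $g<1$ is required in case (P). Note that $\iota(z)\ge z$, and $\iota(z)\le z+z^2$ on $[0,1/2]$.

By a \emph{jump} we mean a triple $(s,\theta,x)$ such that a branching event adds the mass $\theta\delta_x$ at time $s$. The point process of jumps has compensator
\begin{equation}\label{comp}
\dd s\,n(\dd\theta)\,X_{s-}(\dd x).
\end{equation}

Our assumptions concern only the mean semigroup.

\begin{assumption}\label{A1}
There are $\lambda>0$, $c_0>0$ and a continuous function $\phi$ with $c_0\le\phi\le1$ such that $S_t\phi=\phi$ for all $t$, where
\[
S_tg(x):=\Pi_x\Big[e^{\int_0^t(\alpha(\xi_s)-\lambda)\dd s}g(\xi_t)\Big]=e^{-\lambda t}\P_{\delta_x}\la g,X_t\ra .
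\]
\end{assumption}

If $\alpha$ is a positive constant, this holds with $\lambda=\alpha$ and $S_t=P_t$, and we then take $\phi=c_0=1$.

In the next assumption, $\rho(x)$ should be read as the time needed to travel from $x$ to a base point, and $w(t)$ as the volume that can be reached from the base point in time $t$.

\begin{assumption}\label{A2}
There is a continuous function $\rho:E\to[1,\infty)$ whose sublevel sets $B_a:=\{\rho\le a\}$ are compact. There are constants $\kappa_0,\kappa,\delta,c,C>0$ and a $C^1$ function $w$ on $[1,\infty)$ with $w(1)=1$ and $\kappa_0\le tw'(t)/w(t)\le\kappa$ such that, for $a\ge1$, $t\ge0$ and $x\in E$,
\begin{align}
S_t\1_{B_a}(x)&\le C\,\frac{w(a)}{w(t+a)}\Big(1\wedge\frac{w(t+a)}{w(\rho(x))}\Big)^{1+\delta},\label{U}\\
S_t\1_{B_a}(x)&\ge c\,\frac{w(a)}{w(t)}\qquad\mbox{if } t\ge a\vee\rho(x),\label{L}\\
S_t\1_{E\setminus B_a}(x)&\le C\Big(\frac{t+\rho(x)}{a}\Big)^{\delta}.\label{Tl}
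\end{align}
\end{assumption}

\begin{assumption}\label{A3}
There are a nonzero Radon measure $m$ and a positive continuous function $p_t$ such that, for each $f\in C_c(E)$,
\[
\frac{S_{t-s}f(x)}{p_t\,\phi(x)}\longrightarrow\la f,m\ra\qquad\mbox{whenever } s\ge0 \mbox{ and }\frac{s+\rho(x)}{t}\to0 .
\]
\end{assumption}

These assumptions imply that $p_t\asymp1/w(t)$ for large $t$, and that $m(B_a)\le Cw(a)$. They follow from standard heat kernel estimates in the following examples. In the first three, $\alpha$ is a positive constant.

\begin{enumerate}
\item Brownian motion ($\varsigma=2$) or an isotropic $\varsigma$-stable process in $\R^d$. Take $\rho(x)=1\vee|x|^\varsigma$ and $w(t)=t^{d/\varsigma}$. Then $m$ is Lebesgue measure and $p_t$ is the transition density on the diagonal.
\item Continuous time simple random walk on $\mathbb Z^d$, with the same $\rho$ and $w$ as for Brownian motion.
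\item A symmetric uniformly elliptic diffusion in divergence form on $\R^d$, or Brownian motion on a complete non-compact manifold with non-negative Ricci curvature. Take $\rho=1\vee{\rm dist}(o,\cdot)^2$ and $w(t)$ comparable to the volume of $B_t$. Assumption \ref{A2} follows from volume doubling and the two-sided Gaussian bounds, and Assumption \ref{A3} from the parabolic H\"older estimate; see \cite[Chapter 5]{SC}.
\item Super-Brownian motion with a smooth periodic $\alpha$, where the principal periodic eigenvalue $\lambda$ of $\frac12\Delta+\alpha$ is positive and $\phi$ is its eigenfunction. The semigroup $\phi^{-1}S_t(\phi\,\cdot)$ has generator $\frac12\phi^{-2}\nabla\cdot\phi^2\nabla$, to which the estimates of the previous example apply. Here $m(\dd x)=\phi(x)\dd x$.
\end{enumerate}

Assumptions \ref{A1}--\ref{A3} are in force throughout the paper.

\subsection{Main results}

Fix $\gamma_0\in(0,1/2]$ with $k(\gamma_0)\le\lambda/4$, and put $R=1\vee(4\kappa/\lambda)$. Define $\gamma_t$ for $t\ge0$, and $\ell_T(s)$ for $0\le s\le T$, by
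\begin{align}
\gamma_t'&=-\gamma_t\big(\lambda-k(\gamma_t)\big),\label{gam}\\
\ell_T'(s)&=-\ell_T(s)\Big(\lambda-k(\ell_T(s))-\frac{w'}{w}(T-s+R)\Big),\qquad \ell_T(0)=\gamma_0.\label{ell}
\end{align}
The first equation gives the classical Seneta--Heyde norming. The extra term in the second accounts for spatial dispersion. The local norming is
\[
\Gamma_T:=\gamma_0\exp\Big\{-\int_0^T\big(\lambda-k(\ell_T(s))\big)\dd s\Big\}.
\]
Let $\mathcal S:=\{\|X_t\|\not\to0\}$ be the survival event. Our first theorem needs no further moment condition.

\begin{theorem}\label{weak}
For every $\mu$ the following hold.
\begin{description}
\item[(i)] The limit $W:=\lim_{t\to\infty}\gamma_t\la\phi,X_t\ra$ exists and is finite $\P_\mu$-a.s. Moreover $\{W>0\}=\mathcal S$ a.s., and $\P_\mu(\mathcal S)>0$.
\item[(ii)] For every $f\in C_c(E)$,
\[
\frac{\Gamma_t}{p_t}\la f,X_t\ra\longrightarrow\la f,m\ra W\qquad\mbox{in $\P_\mu$-probability}.
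\]
\end{description}
\end{theorem}

In general $\Gamma_t$ cannot be replaced by $\gamma_t$; see Remark \ref{differ}.

Let $\mathcal K$ be the class of Borel functions $f$ which are continuous $m$-a.e. and satisfy $|f|\le Cw(\rho)^{-1-\eps}$ for some $C,\eps>0$. The main result of the paper is the following criterion.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{description}
\item[(1)] The $L\log\log L$ condition holds:
\begin{equation}\label{lll}
\int_3^\infty\theta\log\log\theta\;n(\dd\theta)<\infty .
\end{equation}
\item[(2)] For every $\mu$, with $\P_\mu$-probability one,
\[
\lim_{t\to\infty}\frac{\gamma_t}{p_t}\la f,X_t\ra=\la f,m\ra W\qquad\mbox{for all } f\in\mathcal K .
\]
\item[(3)] For some $\mu$, some $f\in C_c^+(E)$ with $\la f,m\ra>0$ and some deterministic $c_t>0$, the process $c_t\la f,X_t\ra$ has a limit in $(0,\infty)$ on a subset of $\mathcal S$ of positive $\P_\mu$-probability.
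\end{description}
If \eqref{lll} fails, then for every $\mu$ and every $f\in C_c^+(E)$ with $\la f,m\ra>0$,
\begin{equation}\label{blow}
\limsup_{t\to\infty}\frac{\Gamma_t}{p_t}\la f,X_t\ra=\infty\qquad\mbox{$\P_\mu$-a.s. on }\mathcal S .
\end{equation}
\end{theorem}

For instance, the tails $n(\dd\theta)=\theta^{-2}(\log\theta)^{-b}\dd\theta$ with $1<b\le2$, considered in \cite{RSZ}, violate $L\log L$ and satisfy \eqref{lll}. The tail $\theta^{-2}(\log\theta)^{-1}(\log\log\theta)^{-2}\dd\theta$ has finite mean and violates \eqref{lll}.

Condition \eqref{lll} does not depend on the motion. If we ask for convergence uniformly in space, the dimension appears.

\begin{theorem}\label{unif}
Let $\xi$ be Brownian motion in $\R^d$, let $\alpha$ be constant and let $\mu$ have compact support. If
\begin{equation}\label{ld}
\int_1^\infty\theta(\log\theta)^{d/2}\,n(\dd\theta)<\infty,
\end{equation}
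then for every $f\in C_c(\R^d)$, $\P_\mu$-a.s.,
\[
\lim_{t\to\infty}\sup_{x\in\R^d}\Big|(2\pi t)^{d/2}\gamma_t\la f(\cdot-x),X_t\ra-We^{-|x|^2/2t}\int_{\R^d} f(y)\,\dd y\Big|=0 .
\]
If \eqref{ld} fails, then $\limsup_{t\to\infty}t^{d/2}\gamma_t\sup_xX_t(\{x\})=\infty$ a.s. on $\mathcal S$.
\end{theorem}

So for the uniform local limit theorem, $L\log L$ is more than is needed when $d=1$, is the exact condition when $d=2$, and is not enough when $d\ge3$.

Here is the reason for \eqref{lll} in $\R^d$. Suppose that a jump at time $t$ adds a fraction $y$ of the total mass at distance $r\ge1$ from the origin. When its descendants reach the origin they occupy a volume $r^d$, while the rest of the population occupies a volume $t^{d/2}$. The jump is therefore visible at the origin if $r^d\le yt^{d/2}$. This has probability of order $y$, provided that $y\ge t^{-d/2}$. A given jump size $\theta$ corresponds to $t^{-d/2}\le y\le1$ during a period of length of order $\log\log\theta$, so the expected number of visible jumps is comparable to the integral in \eqref{lll}. The main difficulty is to show that many invisible jumps cannot combine to a visible effect. For this we compare the positions of the jumps with independent random variables and prove a maximal inequality which loses no logarithmic factor.

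Section 2 gives estimates for the norming functions and for $V_t$. Theorem \ref{weak} is proved in Section 3, and the necessity of \eqref{lll} in Section 4. Section 5 contains the almost sure convergence in Theorems \ref{main} and \ref{unif}, and Section 6 some final comments.

The letters $c$ and $C$ denote positive constants which may vary between occurrences. They may depend on a fixed test function or initial measure, but not on time variables. We use without comment that a counting process with continuous compensator has a finite limit a.s. exactly when its compensator does.

\section{Some estimates}

For $0\le s\le T$ put
\[
b_T(s):=\frac{w(T+R)}{w(T-s+R)},\qquad
G_T(s):=\frac{\ell_T(s)}{b_T(s)}=\gamma_0\exp\Big\{-\int_0^s\big(\lambda-k(\ell_T(r))\big)\dd r\Big\}.
\]
Thus $\Gamma_T=G_T(T)$. By the choice of $\gamma_0$ and $R$,
\begin{equation}\label{rates}
\frac{3\lambda}4\le-\frac{\gamma_t'}{\gamma_t}\le\lambda,\qquad
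\lim_{t\to\infty}\frac{\gamma_t'}{\gamma_t}=-\lambda,\qquad
\frac\lambda2\le-\frac{\ell_T'(s)}{\ell_T(s)}\le\lambda .
\end{equation}

\begin{lemma}\label{ode}
For $0\le s\le T$ and $0<u\le u'$,
\begin{gather}
\gamma_s\le G_T(s)\le b_T(s)\gamma_s,\label{Gg}\\
\int_s^T\big[k(u'\ell_T(r))-k(u\ell_T(r))\big]\dd r\le\frac2\lambda\log\Big(\frac{u'}u\Big)\,k(u'e^{-\lambda s/2}).\label{tel}
\end{gather}
In particular, $G_T(s)\to\gamma_s$ as $T\to\infty$ for fixed $s$.
\end{lemma}

\begin{pf}
Write $\ell_T(s)=\gamma_{q(s)}$. By \eqref{gam} and \eqref{ell}, $q(0)=0$ and
$q'=1-(\log b_T)'/(\lambda-k(\ell_T))$. Hence $0\le s-q(s)\le\frac2\lambda\log b_T(s)$, and so $\gamma_s\le\ell_T(s)\le b_T(s)^2\gamma_s$. The second of these inequalities is the upper bound in \eqref{Gg}. The first gives $k(\ell_T)\ge k(\gamma)$, and therefore $G_T\ge\gamma$.

For \eqref{tel}, substitute $z=\ell_T(r)$ and use \eqref{rates}. The integral is at most
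\[
\frac2\lambda\int_0^{\ell_T(s)}\big[k(u'z)-k(uz)\big]\frac{\dd z}z=\frac2\lambda\int_{u\ell_T(s)}^{u'\ell_T(s)}k(z)\frac{\dd z}z,
\]
and $\ell_T(s)\le e^{-\lambda s/2}$.
\end{pf}

For $a\ge1$, let $\bar n(a):=n((a,\infty))$ and $K(a):=\int_{(a,\infty)}\theta\,n(\dd\theta)$.

\begin{lemma}\label{mom}
{\rm(i)} The functions $|k(\gamma_t)-K(1/\gamma_t)|$ and $\gamma_t^{-1}\bar n(1/\gamma_t)$ are integrable on $[0,\infty)$.

{\rm(ii)} Let $0\le A_1<A_2$, and let $t_0\ge2$ be so large that $t^{A_2}\gamma_t$ is decreasing and at most $1$ on $[t_0,\infty)$. As $\theta\to\infty$, the set
\[
I(\theta):=\{t\ge t_0:\ t^{-A_2}<\theta\gamma_t\le t^{-A_1}\}
\]
is an interval whose endpoints are asymptotic to $\lambda^{-1}\log\theta$ and whose length $|I(\theta)|$ is asymptotic to $\lambda^{-1}(A_2-A_1)\log\log\theta$. Consequently $\int\theta|I(\theta)|\,n(\dd\theta)<\infty$ if and only if \eqref{lll} holds.
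\end{lemma}

\begin{pf}
(i) Treating $z\theta\le1$ and $z\theta>1$ separately, we get in both cases (S) and (P) that
\[
|k(z)-K(1/z)|+z^{-1}\bar n(1/z)\le Cz+C\int_{[1,\infty)}\big(z\theta^2\wedge z^{-1}\big)\,n(\dd\theta),\qquad0<z\le1 .
\]
Since $\int_0^1(z\theta^2\wedge z^{-1})z^{-1}\dd z\le2\theta$, the right side is integrable against $\dd z/z$. Now substitute $z=\gamma_t$.

(ii) For large $\theta$ we have $I(\theta)=[t_1,t_2)$, where $\theta\gamma_{t_i}t_i^{A_i}=1$. By \eqref{rates}, $\lambda t_i\sim\log\theta$ and
\[
\lambda(t_2-t_1)\sim\log(\gamma_{t_1}/\gamma_{t_2})=A_2\log t_2-A_1\log t_1 .
\]
The last assertion follows because $|I(\theta)|$ is locally bounded and vanishes for $\theta\le1$.
\end{pf}

We will use the following \emph{comparison principle}. Let $g\ge0$ and $c_r(x)\ge0$ be bounded Borel functions, and put
\begin{equation}\label{FK}
U_r(x)=\Pi_x\Big[\exp\Big\{\int_r^t(\alpha-c_v)(\xi_{v-r})\,\dd v\Big\}g(\xi_{t-r})\Big],\qquad s\le r\le t.
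\end{equation}
If $c_r\ge k(U_r)$ for all $r$, then $V_{t-s}g\ge U_s$. If $c_r\le k(U_r)$ for all $r$, then $V_{t-s}g\le U_s$. Indeed, $V_{t-r}g-U_r$ solves a linear Feynman--Kac equation with terminal value $0$ and source $(c_r-k(U_r))U_r$. Its potential, $\alpha$ minus a difference quotient of $zk(z)$, is bounded.

\begin{lemma}\label{low}
Let $s\le t\le T$ and $D\ge1$. Let $g\ge0$ satisfy $S_{t-r}g\le Db_T(r)$ for $s\le r\le t$. Then
\[
V_{t-s}\big(G_T(t)g\big)\ge\exp\Big\{-\frac2\lambda(\log D)\,k(De^{-\lambda s/2})\Big\}\,G_T(s)\,S_{t-s}g .
\]
\end{lemma}

\begin{pf}
Use \eqref{FK} with terminal value $G_T(t)g$ and $c_r=k(D\ell_T(r))$. Then
\[
U_r=\exp\Big\{-\int_r^t\big[k(D\ell_T(v))-k(\ell_T(v))\big]\dd v\Big\}G_T(r)S_{t-r}g\le D\ell_T(r).
\]
So $c_r\ge k(U_r)$, and the claim follows from the comparison principle and \eqref{tel}.
\end{pf}

Let $f\in C_c^+(E)$ and $h_r:=S_{T-r}f/p_T$. By \eqref{U} there is $D\ge1$ such that, for large $T$ and all $r\le T$,
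\begin{equation}\label{hb}
h_r\le Db_T(r)\Big(1\wedge\frac{w(T-r+R)}{w(\rho)}\Big)^{1+\delta}.
\end{equation}
So Lemma \ref{low} applies to $g=f/p_T$ with $t=T$. The next lemma is the matching upper bound.

\begin{lemma}\label{up}
Let $f\in C_c^+(E)$. For all large $s$ and all $T\ge2s$,
\[
V_{T-s}\big(\Gamma_Tf/p_T\big)\le G_T(s)\big(h_s+Ck(e^{-\lambda s/2})\big).
\]
\end{lemma}

\begin{pf}
Use \eqref{FK} with $t=T$, terminal value $\Gamma_Tf/p_T$ and
$c_r=k(\ell_T(r))\wedge k(G_T(r)h_r)$. Since $c_r\le k(\ell_T(r))$, we have $U_r\ge G_T(r)h_r$, and so $c_r\le k(U_r)$. Therefore
\begin{equation}\label{QI}
V_{T-s}(\Gamma_Tf/p_T)(x)\le G_T(s)\,Q(e^{J}),\qquad J:=\int_s^T\big[k(\ell_T(r))-c_r(\xi_{r-s})\big]\dd r .
\end{equation}
Here $Q$ is the measure with density $e^{\int_0^{T-s}(\alpha(\xi_v)-\lambda)\dd v}f(\xi_{T-s})/p_T$ with respect to $\Pi_x$. Its total mass is $h_s(x)\le C$.

Put $F_{r,j}:=\{h_r<e^{-j}b_T(r)\}$. Choose $\eps>0$ with $\nu:=(1+\delta)(1-\eps)>1$, and define $a_i$ by $w(a_i)=2^iw(T-r+R)$. By \eqref{hb},
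\[
h_r\1_{F_{r,j}}\le e^{-\eps j}b_T(r)\Big(\frac{h_r}{b_T(r)}\Big)^{1-\eps}\le Ce^{-\eps j}b_T(r)\sum_{i\ge0}2^{-i\nu}\1_{B_{a_i}} .
\]
By \eqref{U}, $S_{r-s}\1_{B_{a_i}}\le C2^ib_T(s)/b_T(r)$. Also $b_T(s)\le2^\kappa$. Hence
\begin{equation}\label{bridge}
Q(\xi_{r-s}\in F_{r,j})=S_{r-s}(h_r\1_{F_{r,j}})(x)\le Ce^{-\eps j}.
\end{equation}

Since $G_T(r)h_r=\ell_T(r)h_r/b_T(r)$, we have $J\le\sum_{j\ge0}J_j$, where
\[
J_j:=\int_s^T\1_{F_{r,j}}(\xi_{r-s})\big[k(e^{-j}\ell_T(r))-k(e^{-j-1}\ell_T(r))\big]\dd r .
\]
Put $\eta:=\frac2\lambda k(e^{-\lambda s/2})$. By \eqref{tel} and \eqref{bridge}, $J_j\le\eta$ and $Q(J_j)\le C\eta e^{-\eps j}$. We may assume $\eta>0$. For each integer $N\ge0$,
\[
Q\big(J>(N+1)\eta\big)\le Q\Big(\sum_{j\ge N}J_j>\eta\Big)\le Ce^{-\eps N}.
\]
If $s$ is so large that $\eta\le\eps/2$, it follows that
$Q(e^J-1)\le C\int_0^\infty e^{y-\eps y/\eta}\dd y\le C\eta$. Inserting this in \eqref{QI} proves the lemma.
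\end{pf}

\section{Seneta--Heyde norming}

Part (i) of Theorem \ref{weak} is proved by the exponential martingale method of \cite{Hey,Grey,RSZ}. Since $\phi$ is bounded away from $0$ and $\infty$, explicit subsolutions and supersolutions can replace the backward iterates used in \cite{RSZ}.

\medskip
\begin{pf}[Proof of Theorem \ref{weak}]
(i) The comparison principle with $c_r=k(\gamma_r)$ gives
\begin{equation}\label{subsup}
V_{t-s}(\gamma_t\phi)\ge\gamma_s\phi,\qquad V_{t-s}(\gamma_t\phi/c_0)\le\gamma_s\phi/c_0,\qquad s\le t .
\end{equation}
By the first inequality and \eqref{lap}, $\exp\{-\la\iota(\gamma_t\phi),X_t\ra\}$ is a bounded right-continuous supermartingale. Since $\gamma_t\to0$, it follows that $W_t:=\gamma_t\la\phi,X_t\ra$ converges a.s. to some $W\in[0,\infty]$, and that
\begin{equation}\label{W0}
\P_\mu(W=0)\le\P_\mu e^{-W}\le e^{-c_0\gamma_0\|\mu\|}.
\end{equation}
Apply the second inequality in \eqref{subsup} with $t+s$ in place of $t$. As $\gamma_{t+s}/\gamma_t\to e^{-\lambda s}$, we obtain
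\begin{equation}\label{Wfin}
\P_\mu\exp\{-e^{-\lambda s}W/c_0\}\ge\exp\{-2\gamma_s\|\mu\|/c_0\}.
\end{equation}
Letting $s\to\infty$ shows that $W<\infty$ a.s.

Clearly $\{W>0\}\subset\mathcal S$. The event $\{W=0\}$ is invariant under time shifts, so \eqref{W0} gives $\P_\mu(W=0\,|\,\G_t)\le e^{-c_0\gamma_0\|X_t\|}$. On $\{W=0\}$ the left side tends to $1$ a.s., and hence $\|X_t\|\to0$. Finally, $\P_\mu(W>0)>0$ by \eqref{W0}.

(ii) We may assume $f\ge0$. Put $Y_T:=\Gamma_T\la f,X_T\ra/p_T$. Apply Lemmas \ref{low} and \ref{up} to $\zeta f$ for $\zeta\in\{1,2\}$. For fixed $s$, as $T\to\infty$, we have $G_T(s)\to\gamma_s$, and $h_s\to\la f,m\ra\phi$ boundedly and pointwise. So there are numbers $\eps_s\to0$ such that, for large $s$,
\[
\limsup_{T\to\infty}\Big|\big\la\iota\big(V_{T-s}(\zeta\Gamma_Tf/p_T)\big),X_s\big\ra-\zeta\la f,m\ra W_s\Big|\le\eps_sW_s .
\]
Since $\Gamma_T/p_T\le C\ell_T(T)\to0$, the difference between $e^{-\la\iota(\zeta\Gamma_Tf/p_T),X_T\ra}$ and $e^{-\zeta Y_T}$ tends to $0$ uniformly. By \eqref{lap} and the Markov property,
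\[
\limsup_{T\to\infty}\big|\P_\mu(e^{-\zeta Y_T}\,|\,\G_s)-e^{-\zeta\la f,m\ra W_s}\big|\le1\wedge\eps_sW_s .
\]
Expanding the square and conditioning on $\G_s$, we get
\[
\limsup_{T\to\infty}\P_\mu\Big[\big(e^{-Y_T}-e^{-\la f,m\ra W_s}\big)^2\Big]\le3\,\P_\mu(1\wedge\eps_sW_s).
\]
As $s\to\infty$ the right side tends to $0$ and $W_s\to W$. Thus $e^{-Y_T}\to e^{-\la f,m\ra W}$ in $L^2$.
\end{pf}

\begin{remark}\label{differ}\rm
The ratio $\Gamma_T/\gamma_T$ can be unbounded. In case (S), take $n=\sum_jj^{-2}\theta_j^{-1}\delta_{\theta_j}$ with $\log\log\theta_j=j^3$, and for large $j$ choose $T$ with $\theta_j\gamma_T=w(T)^{-1/2}$. If $0\le T-s\le(4\lambda)^{-1}\log w(T)$, then $\theta_j\gamma_s\le w(T)^{-1/4}$, while $\theta_j\ell_T(s)\ge\theta_j\ell_T(T)\ge cw(T)^{1/2}$ by \eqref{Gg}. For such $s$ we have $k(\ell_T(s))-k(\gamma_s)\ge j^{-2}/2$. Therefore
\[
\log\frac{\Gamma_T}{\gamma_T}=\int_0^T\big[k(\ell_T(s))-k(\gamma_s)\big]\dd s\ge cj^{-2}\log w(T)\ge cj .
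\]
Along these times, on survival, the fraction of the population lying in a given compact set is $o(p_T)$ in probability.
\end{remark}

\section{Necessity of the $L\log\log L$ condition}

In this section we fix $\mu$ and $f\in C_c^+(E)$ with $\la f,m\ra>0$, and keep the notation $Y_T=\Gamma_T\la f,X_T\ra/p_T$. By Assumption \ref{A3} there is $N\ge1$ such that
\begin{equation}\label{Na}
S_{Na}f\ge c/w(a)\quad\mbox{on }B_a,\qquad a\ge1 .
\end{equation}
For $1\le a\le t/2$ put
\[
T=T(t,a):=t+Na,\qquad\ell(t,a):=\ell_{T(t,a)}(t).
\]
The function $\ell(t,a)$ is continuous, and $b_T(t)\asymp w(t)/w(a)$. By \eqref{Gg},
\begin{equation}\label{ends}
\ell(t,1)\ge cw(t)\gamma_t,\qquad\ell(t,t/2)\le C\gamma_t .
\end{equation}
The next lemma says two things about a mass of order $1/\ell(t,a)$ in $B_a$ at time $t$: it is visible at time $T$, and at least that much mass is typically present.

\begin{lemma}\label{two}
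{\rm(i)} There is $c_1>0$ such that, for large $t$ and $1\le a\le t/2$,
\[
V_{T-t}(\Gamma_Tf/p_T)\ge c_1\ell(t,a)\quad\mbox{on }B_a .
\]
{\rm(ii)} For every $\eta>0$ there is $\eta'>0$ such that
\[
\lim_{t\to\infty}\sup_{1\le a\le t/2}\P_\mu\big(\ell(t,a)X_t(B_a)\le\eta',\ W>\eta\big)=0 .
\]
\end{lemma}

\begin{pf}
(i) By \eqref{hb}, Lemma \ref{low} and \eqref{Na}, the left side is at least
\[
\tfrac12G_T(t)S_{Na}f/p_T\ge cG_T(t)b_T(t)=c\,\ell(t,a)\quad\mbox{on }B_a .
\]

(ii) Fix $\zeta\ge1$ and let $g=\zeta b_T(t)\1_{B_a}$, so that $G_T(t)g=\zeta\ell(t,a)\1_{B_a}$. By \eqref{U},
\[
S_{t-r}g\le C\zeta\,w(t)/w(t-r+a)\le C\zeta b_T(r),\qquad r\le t .
\]
By \eqref{L}, $S_{t-s}g\ge c\zeta$ on $B_{t/2}$ when $s\le t/2$. Lemma \ref{low} and \eqref{Gg} now give a constant $c_2>0$, not depending on $\zeta$, such that
\[
V_{t-s}\big(\zeta\ell(t,a)\1_{B_a}\big)\ge c_2\zeta\gamma_s\1_{B_{t/2}}
\]
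for all large $s$ (depending on $\zeta$) and all $t\ge2s$. Take $\eta'=c_2\eta/4$. For large $t$ we have $\zeta\ell(t,a)\le1/2$, so \eqref{lap} and Markov's inequality yield
\[
\P_\mu\big(\ell(t,a)X_t(B_a)\le\eta'\,\big|\,\G_s\big)\le\exp\big\{2\zeta\eta'-c_2\zeta\gamma_sX_s(B_{t/2})\big\}.
\]
The upper limit in (ii) is thus at most
$e^{-c_2\zeta\eta/2}+\P_\mu(\gamma_s\|X_s\|\le\eta,\ W>\eta)$. Since $\gamma_s\|X_s\|\ge W_s$, this tends to $0$ on letting $s\to\infty$ and then $\zeta\to\infty$.
\end{pf}

\begin{pf}[Proof of \eqref{blow} and of (3)$\Rightarrow$(1) in Theorem \ref{main}]
Suppose that \eqref{lll} fails. Fix $M,\eta>0$. For a large $t_0$, let
\[
\mathcal R:=\{(t,\theta):\ t\ge t_0,\ t^{-\kappa_0/2}<\theta\gamma_t\le t^{-\kappa_0/4}\},
\]
and let $\pi$ be the measure $\theta\,n(\dd\theta)\dd t$ restricted to $\mathcal R$. It is finite on bounded time intervals, and $\pi(\mathcal R)=\infty$ by Lemma \ref{mom}(ii).

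Since $w(t)\ge t^{\kappa_0}$, \eqref{ends} shows that $\theta\ell(t,1)>M>\theta\ell(t,t/2)$ on $\mathcal R$ if $t_0$ is large. Let $a(t,\theta)$ be the smallest $a\ge1$ with $\theta\ell(t,a)=M$. This is a Borel function. Call a jump $(t,\theta,x)$ \emph{visible} if $(t,\theta)\in\mathcal R$ and $x\in B_{a(t,\theta)}$. By \eqref{comp}, the compensator of the number of visible jumps has total mass
\begin{equation}\label{vis}
\int_{\mathcal R}X_t(B_{a(t,\theta)})\,n(\dd\theta)\dd t
=\frac1M\int_{\mathcal R}\ell(t,a(t,\theta))X_t(B_{a(t,\theta)})\,\pi(\dd t,\dd\theta).
\end{equation}
Let $\mathcal B$ be the random subset of $\mathcal R$ on which the last integrand is at most $\eta'$. By Lemma \ref{two}(ii) and Fubini's theorem,
\[
\lim_{r\to\infty}\P_\mu\Big[\frac{\pi(\mathcal B\cap\{t\le r\})}{\pi(\{t\le r\})};\ W>\eta\Big]=0 .
\]
If $\pi(\mathcal R\setminus\mathcal B)<\infty$, the ratio tends to $1$. Hence $\pi(\mathcal R\setminus\mathcal B)=\infty$ a.s. on $\{W>\eta\}$, and \eqref{vis} is infinite there. Since $\eta$ is arbitrary, visible jumps occur at arbitrarily large times, a.s. on $\mathcal S$.

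Let $(\sigma,\theta,x)$ be the $i$-th visible jump, and let $T=T(\sigma,a(\sigma,\theta))$, which is $\G_\sigma$-measurable. We have $X_\sigma\ge\theta\delta_x$. By the strong Markov property, \eqref{lap} and Lemma \ref{two}(i), $\P_\mu(e^{-2Y_T}|\G_\sigma)\le e^{-c_1M}$ on $\{\sigma<\infty\}$. For $F_r:=\{\sup_{T\ge r}Y_T>c_1M/4\}$, it follows that
\[
\P_\mu(F_r\,|\,\G_\sigma)\ge1-e^{-c_1M/2}\qquad\mbox{on }\{r\le\sigma<\infty\}.
\]
By L\'evy's zero-one law, $F_r$ holds a.s. on $\mathcal S$. As $r$ and $M$ are arbitrary, \eqref{blow} follows.

Suppose that (3) also holds, for this $\mu$ and $f$. Put $d_t=c_tp_t/\Gamma_t$. Then $d_tY_t$ has a limit in $(0,\infty)$ on a subset of $\mathcal S$ of positive probability. On this set $Y_t$ converges in probability to a positive finite limit, by Theorem \ref{weak}. So the deterministic function $d_t$ has a limit in $(0,\infty)$. But then $Y_t$ converges to a finite limit on that set, contradicting \eqref{blow}.
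\end{pf}

\section{Strong convergence}

In Subsections 5.1--5.3 we assume \eqref{lll}.

\subsection{Big and small jumps}

Truncating the branching at a level which grows with time is a device of Asmussen and Hering \cite{AH}, used for superprocesses in \cite{LRS,RSZ}. Restarting the process at a time $s(T)\ll T$ goes back to \cite{AK}. The role of \eqref{lll} is to allow a truncation level lying below the total mass by an arbitrary power of $t$.

Fix $q\ge2$ and put $A=4\kappa+2q+2$. Take $t_0$ as in Lemma \ref{mom}(ii), with $A_1=0$ and $A_2=A$. For $t\ge t_0$ let
\[
\varpi_t:=K(t^{-A}/\gamma_t)-K(1/\gamma_t).
\]
By Lemma \ref{mom}(ii), $\int_{t_0}^\infty\varpi_t\,\dd t<\infty$. Together with Lemma \ref{mom}(i), this shows that
\[
\hg_t:=\gamma_t\exp\Big\{\int_t^\infty\big[k(\gamma_r)-K(r^{-A}/\gamma_r)\big]\dd r\Big\}
\]
is well defined and that $\hg_t\sim\gamma_t$. It satisfies $\hg_t'=-\hg_t(\lambda-K(t^{-A}/\gamma_t))$ almost everywhere.

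Call a jump $(s,\theta,x)$ \emph{big} if $s>t_0$ and $\theta\gamma_s>s^{-A}$. Big jumps have $\theta>1$, so there are finitely many in each bounded time interval. We list them in chronological order as $(s_i,\theta_i,x_i)$ and put
\[
y_i:=\hg_{s_i}\theta_i,\qquad\chi_i:=\frac{w(\rho(x_i))}{w(s_i)} .
\]

For $g\in C_c(E)$, the martingale $e^{-\lambda t}\la S_{T-t}g,X_t\ra$, $t\le T$, is its initial value plus two terms. The first is the integral of $e^{-\lambda s}\theta S_{T-s}g(x)$ against the compensated jump measure. In case (S), the second is a continuous martingale with quadratic variation $2\beta\int_0^te^{-2\lambda s}\la(S_{T-s}g)^2,X_s\ra\dd s$; see \cite[Chapter 7]{Li} or \cite[Section 6.1]{RSZ}. In case (P), the second is the sum over the particles $u$ of $\int e^{-\lambda s}\,\dd[P_{T-s}g(\xi^u_s)]$, the integral being taken over the life of $u$ up to time $t$.

Multiply this martingale by $e^{\lambda t}\hg_t$ and integrate by parts. The drift cancels the compensator of the big jumps, and for $t_0\le s\le t\le T$ we obtain
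\begin{equation}\label{dec}
\hg_t\la S_{T-t}g,X_t\ra=\hg_s\la S_{T-s}g,X_s\ra+(M^{T,g}_t-M^{T,g}_s)+\sum_{s<s_i\le t}y_iS_{T-s_i}g(x_i).
\end{equation}
Here $M^{T,g}$ is a square integrable martingale which does not jump at the times $s_i$. It consists of the compensated small jumps and of the second term above, with $\hg_s$ in place of $e^{-\lambda s}$.

\begin{lemma}\label{first}
The following statements hold $\P_\mu$-a.s.
\begin{description}
\item[(a)] Only finitely many jumps $(s,\theta,x)$ satisfy $\theta\gamma_s>1$.
\item[(b)] $\sum_iy_i<\infty$.
\item[(c)] $\gamma_sX_s(E\setminus B_{s^{3/2}})\to0$ as $s\to\infty$ along the powers of $2$.
\item[(d)] $\liminf_{j\to\infty}\sum_{2^j<s_i\le2^{j+1}}y_i/\chi_i=0$.
\end{description}
\end{lemma}

\begin{pf}
The jumps in (a) have total compensator $\int_0^\infty\|X_t\|\bar n(1/\gamma_t)\dd t$. It is a.s. finite by Theorem \ref{weak}(i) and Lemma \ref{mom}(i).

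Fix $s_*\ge t_0$, and let $\sigma$ be the time of the first such jump after $s_*$. By (a), it is enough to prove (b)--(d) on $\{\sigma=\infty\}$ for each $s_*$. For $g\in C_c^+(E)$ let $F(t)=\P_\mu[\hg_t\la S_{T-t}g,X_t\ra;\,t<\sigma]$. Stop \eqref{dec} at $\sigma$, remove the jump at $\sigma$ from both sides and take expectations. This gives
\[
F(t)\le F(s_*)+\int_{s_*}^t\varpi_rF(r)\,\dd r,\qquad s_*\le t\le T .
\]
By Gronwall's inequality, with $C$ depending on $s_*$ but not on $g$,
\begin{equation}\label{gron}
\P_\mu\big[\hg_T\la g,X_T\ra;\,T<\sigma\big]\le C\la S_Tg,\mu\ra,\qquad T\ge s_* .
\end{equation}
This is an inequality between finite measures, so it holds for all Borel $g\ge0$. Using \eqref{comp} once more, we get for Borel $g_s(x)\ge0$ that
\begin{equation}\label{gron2}
\P_\mu\sum_{s_*<s_i<\sigma}y_ig_{s_i}(x_i)\le C\int_{s_*}^\infty\varpi_s\la S_sg_s,\mu\ra\,\dd s .
\end{equation}
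The choice $g_s=1$ proves (b).

Splitting $E$ according to the dyadic size of $w(\rho)$ and using \eqref{U}, we find that $S_s(w(s)/w(\rho))\le C\log s$. By \eqref{gron2}, for large $j$ the $j$-th sum in (d) has expectation at most $Cj\int_{2^j}^{2^{j+1}}\varpi_s\dd s$ on $\{\sigma=\infty\}$. These numbers have lower limit $0$, because $\varpi$ is integrable and $\sum1/j=\infty$. Fatou's lemma gives (d).

If $\mu$ has compact support, then by \eqref{gron} and \eqref{Tl} the variable in (c) has expectation at most $Cs^{-\delta/2}$ on $\{\sigma=\infty\}$. This is summable over the powers of $2$, which proves (c). A general $\mu$ is the sum of a compactly supported measure $\mu'$ and a measure $\mu''$ of arbitrarily small mass. Write $X=X'+X''$ accordingly. The upper limit in (c) is at most $W''/c_0$, where $W''$ is the limit associated with $X''$. By \eqref{Wfin} with $s=0$, $W''\to0$ in probability as $\|\mu''\|\to0$.
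\end{pf}

Let $s(T)$ be the largest power of $2$ not exceeding $\sqrt T$. The next lemma removes everything except the recent big jumps.

\begin{lemma}\label{small}
Let $\mathcal I$ be a set of pairs $(T,g)\in[1,\infty)\times C_c(E)$, of which at most $Ct^q$ have $T\le t$, for every $t\ge1$. Suppose that $\|S_tg\|_\infty\le C/w(t+1)$ for all $t\ge0$, uniformly over $\mathcal I$. Then a.s., as $T\to\infty$ in $\mathcal I$, uniformly in $t\in[s(T),T]$,
\[
\hg_t\la S_{T-t}g,X_t\ra=\hg_s\big\la\1_{B_{s^{3/2}}}S_{T-s}g,X_s\big\ra+\sum_{T/2<s_i\le t}y_iS_{T-s_i}g(x_i)+o\Big(\frac1{w(T)}\Big),
\]
where $s=s(T)$.
\end{lemma}

\begin{pf}
Apply \eqref{dec} with $s=s(T)$. For $r\le T/2$ we have $\|S_{T-r}g\|_\infty\le C/w(T)$. So, by Lemma \ref{first}(b) and (c), the jumps with $s<s_i\le T/2$ and the mass of $X_s$ outside $B_{s^{3/2}}$ contribute $o(1/w(T))$.

It remains to treat $M^{T,g}$. Let $\tau_N=\inf\{t:\gamma_t\|X_t\|>N\}$. By Theorem \ref{weak}(i), a.s. $\tau_N=\infty$ for some $N$. The compensated small jumps, together with the continuous part in case (S), have predictable quadratic variation over $[s,T\wedge\tau_N]$ at most
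\[
CN\int_s^\infty\gamma_r\Big(1+\int_{\{1<\theta\le r^{-A}/\gamma_r\}}\theta^2\,n(\dd\theta)\Big)\dd r\le CN\int_s^\infty r^{-A}\,\dd r .
\]
In case (P), condition on the family tree with its birth and death times. The motion martingales of the particles are then orthogonal. A particle born at time $r$ contributes variance at most $C\gamma_{r\vee s}^2$ over $[s,T]$, and nothing if it dies before $s$. By \eqref{rates}, the total variance is at most
\[
C\gamma_s^2e^{\lambda s}+C\int_s^\infty\gamma_r^2e^{\lambda r}\dd r\le Ce^{-\lambda s/2}.
\]
In both cases, Doob's inequality and $w(T)\le T^\kappa$ give
\[
\P_\mu\Big[w(T)^2\sup_{s\le t\le T}\big|M^{T,g}_t-M^{T,g}_s\big|^2;\ \tau_N=\infty\Big]\le CNT^{2\kappa+(1-A)/2}=CNT^{-q-1/2}.
\]
This is summable over $\mathcal I$, and the lemma follows.
\end{pf}

\subsection{A maximal inequality}

For $\omega,u>0$ put
\[
\Theta(\omega,u):=\frac1\omega\Big(1\wedge\frac\omega u\Big)^{1+\delta},\qquad\Theta(0,u):=0 .
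\]
This function is non-increasing in $u$, and
\begin{equation}\label{Th}
\sup_\omega\Theta(\omega,u)=\frac1u,\qquad\int_0^\infty\Theta(\omega,u)\,\dd u\le1+\frac1\delta,\qquad\Theta(\omega,u/D)\le D^{1+\delta}\Theta(\omega,u)
\end{equation}
for $D\ge1$. Although $1/u$ is not integrable at $0$, independence allows us to take the supremum over $\omega$ at no cost. The proof uses the symmetrization method for monotone processes from empirical process theory; compare \cite{Pol}.

\begin{lemma}\label{max}
Let $\mathbb T\subset\R$ be countable and let $\omega_i:\mathbb T\to[0,\infty)$ be non-decreasing functions. Let $z_i>0$ with $z:=\sum_iz_i<\infty$, and let $U_i$ be independent and uniform on $(0,1)$. Then, for every $\eps>0$,
\[
P\Big(\sup_{T\in\mathbb T}\sum_iz_i\Theta(\omega_i(T),U_i)>\eps\Big)\le C\sqrt{z/\eps},
\]
where $C$ depends only on $\delta$.
\end{lemma}

\begin{pf}
We may assume that $z\le\eps$ and, by monotone convergence, that $\mathbb T$ and the index set are finite. Put
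\[
Z_i:=\frac{z_i}{U_i}\1_{\{U_i\ge z_i/\eps\}},\qquad\psi_i(T):=z_i\Theta(\omega_i(T),U_i)\1_{\{U_i\ge z_i/\eps\}} .
\]
Outside an event of probability at most $z/\eps$, all the indicators equal $1$. Moreover $\sum_iEZ_i^2\le\eps z$, and $\sum_iE\psi_i(T)\le Cz$ by \eqref{Th}. The identity
\[
\Theta(\omega,u)=\Theta(\omega\wedge u,u)-\Big(\frac1u-\frac1{\omega\vee u}\Big)
\]
shows that $\psi_i=\psi_i^+-\psi_i^-$, where $\psi_i^\pm$ are non-decreasing in $T$ with values in $[0,Z_i]$.

Let $N_i$ be independent standard normal variables, independent of $(U_i)$. Given $(U_i)$, the increment of the Gaussian process $\sum_iN_i\psi_i^+(T)$ between $T$ and $T'$ has variance
\[
\sum_i\big(\psi_i^+(T)-\psi_i^+(T')\big)^2\le|\Lambda(T)-\Lambda(T')|,\qquad\Lambda(T):=\sum_iZ_i\psi_i^+(T)\in\Big[0,\sum_iZ_i^2\Big].
\]
The Sudakov--Fernique inequality states that, of two centered Gaussian processes, the one with smaller increment variances has the smaller expected supremum. Comparing with a Brownian motion evaluated at $\Lambda(T)$, we see that the conditional expected supremum is at most $(\sum_iZ_i^2)^{1/2}$. The same holds for $-\sum_iN_i\psi_i^-(T)$. By the Gaussian symmetrization inequality (see \cite{LT} for both inequalities),
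\[
E\sup_T\sum_i\big(\psi_i(T)-E\psi_i(T)\big)\le\sqrt{2\pi}\,E\sup_T\sum_iN_i\psi_i(T)\le2\sqrt{2\pi\eps z}.
\]
Hence $E\sup_T\sum_i\psi_i(T)\le C\sqrt{\eps z}$, and Markov's inequality completes the proof.
\end{pf}

The positions $x_i$ of the big jumps are not independent. We therefore apply Lemma \ref{max} to their ranks in the population, ordered by $\rho$. For $0<u<\|X_{s-}\|$ let
\[
\varrho_s(u):=\inf\{a\ge1:\ X_{s-}(B_a)\ge u\}.
\]
This predictable map sends Lebesgue measure to the image of $X_{s-}$ under $\rho$.

We use the representation theorem for point processes \cite[Theorem II.7.4]{IW}. It applies to a point process with compensator $\dd s\,\nu_s$, where $\nu_s$ is the image of a fixed $\sigma$-finite measure $\nu$ under a predictable map which may discard points. It states that, on an extension of the probability space, the process is the image under this map of a Poisson random measure with intensity $\dd s\,\nu$.

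By \eqref{comp}, we obtain a Poisson random measure $\mathcal N$ with intensity $\dd s\,n(\dd\theta)\,\dd u$ on $(0,\infty)\times(1,\infty)\times(0,\infty)$. Each big jump corresponds to an atom $(s_i,\theta_i,u_i)$ of $\mathcal N$ with $u_i<\|X_{s_i-}\|$ and $\rho(x_i)=\varrho_{s_i}(u_i)$. In particular,
\begin{equation}\label{rank}
v_i:=\hg_{s_i}u_i\le\hg_{s_i}X_{s_i-}(B_{\rho(x_i)}).
\end{equation}
From now on let $\mathbb T:=\{\sqrt l:l\in\mathbb N\}$, and put $\omega_i(T):=w(T-s_i+1)/w(s_i)$ for $T\ge s_i$ and $\omega_i(T):=0$ for $T<s_i$.

\begin{lemma}\label{poi}
Almost surely,
\[
H^*(t):=\sup_{T\in\mathbb T}\sum_{s_i>t}y_i\Theta(\omega_i(T),v_i)\longrightarrow0\qquad\mbox{as }t\to\infty .
\]
\end{lemma}

\begin{pf}
Fix $N\ge1$ and consider all atoms of $\mathcal N$ in the deterministic region
\[
\mathcal D_N:=\{(s,\theta,u):\ s>t_0,\ s^{-A}<\theta\gamma_s\le1,\ \hg_su\le N\}.
\]
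Let $H_N(t)$ be defined like $H^*(t)$, but with the sum running over these atoms. The sum of $\hg_s\theta$ over these atoms has expectation $N\int_{t_0}^\infty\varpi_s\dd s$, so it is a.s. finite. Given the coordinates $(s,\theta)$ of the atoms, the variables $U=\hg_su/N$ are independent and uniform on $(0,1)$, and $\Theta(\omega,\hg_su)\le\Theta(\omega,U)$.

Applying Lemma \ref{max} conditionally, we find that $H_N(t)\to0$ in probability. Since $H_N$ is monotone, it tends to $0$ a.s. By Theorem \ref{weak}(i) and Lemma \ref{first}(a), a.s. there is an integer $N$ such that $(s_i,\theta_i,u_i)\in\mathcal D_N$ for all large $i$. Then $H^*(t)\le H_N(t)$ for large $t$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

The implication (2)$\Rightarrow$(3) follows from Theorem \ref{weak}(i), and Section 4 gives (3)$\Rightarrow$(1) and \eqref{blow}. It remains to prove (1)$\Rightarrow$(2). We take $q=2$.

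\medskip
\noindent\emph{Step 1: reduction to the recent big jumps.}
Let $f\in C_c(E)$, and apply Lemma \ref{small} with $\mathcal I=\mathbb T\times\{f\}$. Since $s(T)^{3/2}=o(T)$, Assumption \ref{A3} shows that $S_{T-s}f/p_T\to\la f,m\ra\phi$ uniformly on $B_{s^{3/2}}$, where $s=s(T)$. By Theorem \ref{weak}(i) and Lemma \ref{first}(c), a.s.
\begin{equation}\label{star}
\frac{\hg_t}{p_T}\la S_{T-t}f,X_t\ra=\la f,m\ra W+\sum_{T/2<s_i\le t}y_i\frac{S_{T-s_i}f(x_i)}{p_T}+o(1)
\end{equation}
as $T\to\infty$ in $\mathbb T$, uniformly in $t\in[s(T),T]$. By \eqref{U}, for $T/2<s_i\le T$,
\begin{equation}\label{ker}
|S_{T-s_i}f(x_i)|/p_T\le C\,\Theta(\omega_i(T),\chi_i).
\end{equation}
Define
\[
H(T,t):=\sum_{T/2<s_i<t}y_i\Theta(\omega_i(T),\chi_i),\qquad
D_t:=\sup_{a\ge1}\frac{w(t)}{w(a)}\,\hg_tX_{t-}(B_a).
\]
We will bound each of these two quantities in terms of the other.

\medskip
\noindent\emph{Step 2: $H$ controls $D$.}
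Fix $f_0\in C_c^+(E)$ with $f_0\ge\1_{B_1}$. For large $t$ and $1\le a\le t$, choose $T\in\mathbb T\cap[t+a,t+a+1]$. By \eqref{L}, $\1_{B_a}\le Cw(a)S_{T-t}f_0$. Also $p_T\asymp1/w(t)$ and $s(T)<t$. Take left limits at $t$ in \eqref{star}, which is allowed by the Feller property, and use \eqref{ker}. This gives
\[
\frac{w(t)}{w(a)}\,\hg_tX_{t-}(B_a)\le C\big(1+W+H(T,t)\big).
\]
For $a>t$, the left side is at most $\hg_t\|X_{t-}\|\le C(1+W)$ when $t$ is large. So there are a constant $C_1\ge1$ and an a.s. finite time $t_1$ such that
\begin{equation}\label{DH}
D_t\le C_1\Big(1+W+\sup_{T\in\mathbb T,\,T\ge t}H(T,t)\Big),\qquad t\ge t_1 .
\end{equation}

\medskip
\noindent\emph{Step 3: $D$ controls $H$.}
We argue pathwise. Put $D:=C_1(3+W)$. By Lemma \ref{first}(d) and Lemma \ref{poi}, a.s. there is $t_2\ge t_1$ such that
\[
\sum_{t_2/2<s_i\le t_2}y_i/\chi_i\le1\qquad\mbox{and}\qquad D^{1+\delta}H^*(t_2)\le1 .
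\]
Let $t>t_2$, and suppose that $D_{s_i}\le D$ whenever $t_2<s_i<t$. For these $i$, \eqref{rank} gives $v_i\le D_{s_i}\chi_i\le D\chi_i$, and so by \eqref{Th}
\begin{equation}\label{cmp}
\Theta(\omega_i(T),\chi_i)\le D^{1+\delta}\Theta(\omega_i(T),v_i).
\end{equation}
For $t_2/2<s_i\le t_2$ we use instead the bound $\Theta(\omega_i(T),\chi_i)\le1/\chi_i$. Together these give $H(T,t)\le2$ for all $T\ge t$ in $\mathbb T$, and \eqref{DH} yields $D_t\le D$.

The times $s_i$ do not accumulate. By induction over them,
\begin{equation}\label{Db}
D_t\le D\qquad\mbox{for all } t>t_2 .
\end{equation}
Hence \eqref{cmp} holds for every $s_i>t_2$, and for $T\ge2t_2$ in $\mathbb T$,
\begin{equation}\label{H0}
\sup_tH(T,t)\le D^{1+\delta}H^*(T/2)\longrightarrow0\qquad(T\to\infty).
\end{equation}

\medskip
\noindent\emph{Step 4: all times and all test functions.}
Put $\nu_t:=\hg_tX_t/p_t$. By right continuity, $X_t(B_a)\le\liminf_{r\downarrow t}X_{r-}(B_{2a})$. So \eqref{Db} gives $\nu_t(B_a)\le CDw(a)$ for all $a\ge1$ and large $t$. It follows that, for every $\eps>0$,
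\begin{equation}\label{tight}
\limsup_{t\to\infty}\la w(\rho)^{-1-\eps},\nu_t\ra<\infty .
\end{equation}

Let $f\in C_c(E)$, and let $T$ be the first point of $\mathbb T$ after $t$. As $t\to\infty$ we have $T-t\to0$, and $p_T/p_t\to1$ by Assumption \ref{A3}. By \eqref{star}, \eqref{ker} and \eqref{H0},
\[
\la S_{T-t}f,\nu_t\ra\longrightarrow\la f,m\ra W\qquad\mbox{a.s.}
\]
The functions $|S_{T-t}f-f|$ tend to $0$ uniformly by the Feller property, and they are bounded by $Cw(\rho)^{-1-\delta}$ by \eqref{U}. They are therefore bounded by $o(1)\,w(\rho)^{-1-\delta/2}$. By \eqref{tight}, $\la f,\nu_t\ra\to\la f,m\ra W$ a.s.

Applying this to a countable convergence determining family, we see that $\nu_t\to Wm$ vaguely, almost surely. Vague convergence extends to bounded, compactly supported, $m$-a.e. continuous functions. By \eqref{tight} and $m(B_a)\le Cw(a)$, it then extends to every $f\in\mathcal K$. Since $\hg_t\sim\gamma_t$, statement (2) follows. \hfill$\Box$

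\subsection{Uniform convergence in space}

\begin{pf}[Proof of Theorem \ref{unif}]
Here $S_t=P_t$, $\kappa=d/2$ and $w(t)=t^\kappa$. Fix $M>0$ and consider the jumps $(s,\theta,x)$ after a large time $t_3$ which satisfy $s^\kappa\gamma_s\theta>M$. Their total compensator is
$\int_{t_3}^\infty\|X_t\|\,\bar n(Mt^{-\kappa}/\gamma_t)\,\dd t$. For large $\theta$, let $t(\theta)\sim\lambda^{-1}\log\theta$ be the solution in $[t_3,\infty)$ of $t^\kappa\gamma_t\theta=M$. By \eqref{rates},
\[
\int_{t_3}^{t(\theta)}\frac{\dd t}{\gamma_t}\asymp\frac1{\gamma_{t(\theta)}}\asymp\theta(\log\theta)^\kappa .
\]
Recall that $\gamma_t\|X_t\|\to W$. By Fubini's theorem, the compensator is a.s. finite if \eqref{ld} holds, and a.s. infinite on $\mathcal S$ if it fails. Since $M$ is arbitrary, this proves the last assertion of the theorem.

Assume now \eqref{ld}, which implies \eqref{lll}. By approximation from above and below, it is enough to treat smooth $f\in C_c(\R^d)$ with $0\le f\le1$. Write $f_x=f(\cdot-x)$. Let $\mathcal I$ consist of the pairs $(T,f_x)$ with
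\[
T^{\kappa+2}\in\mathbb N,\qquad x\in T^{-\kappa-1}\mathbb Z^d,\qquad|x|\le2T^2 .
\]
It satisfies the hypotheses of Lemma \ref{small} for some $q$ depending on $d$, and we define big jumps with this $q$. By the previous paragraph and Lemma \ref{mom}(ii),
\begin{equation}\label{ux}
s_i^\kappa y_i\to0\ \mbox{ a.s.},\qquad\int_{t_0}^\infty t^{\kappa/2}\varpi_t\,\dd t<\infty .
\end{equation}

For $(T,f_x)\in\mathcal I$ and $T/2\le t\le T$, put
\[
N_t:=T^\kappa\hg_t\la P_{T-t}f_x,X_t\ra,\qquad Z_t:=T^\kappa\sum_{T/2<s_i\le t}y_iP_{T-s_i}f_x(x_i).
\]
Lemma \ref{small}, Lemma \ref{first}(c) and the formula for the Gaussian density give, a.s. and uniformly in $x$ and $t$,
\begin{equation}\label{NZ}
N_t=W(2\pi)^{-d/2}e^{-|x|^2/2T}\int f(y)\,\dd y+Z_t+o(1).
\end{equation}

We show that $Z_T\to0$ along $\mathcal I$. Fix $\eps>0$, and let $Z'_t$ be the sum defining $Z_t$, restricted to the jumps with $\theta_i\gamma_{s_i}\le1$ and $T^\kappa y_i\le\eps$. By \eqref{ux}, a.s. $Z'=Z$ for all large $T$ and all $x$. The jumps of $Z'$ are at most $\eps$, and its compensator is at most $\int_{T/2}^t\varpi_rN_r\dd r$. Put $\zeta=\kappa\log T/(2\eps)$. Then $e^{\zeta z}-1\le\zeta T^{\kappa/2}z$ for $0\le z\le\eps$, so
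\[
\exp\Big\{\zeta Z_t'-\zeta T^{\kappa/2}\int_{T/2}^t\varpi_rN_r\,\dd r\Big\}
\]
is a supermartingale. With $C_2=2(q+1)/\kappa$, it follows that
\[
\P_\mu\Big(Z_T'>C_2\eps+T^{\kappa/2}\int_{T/2}^T\varpi_rN_r\,\dd r\Big)\le T^{-q-1},
\]
which is summable over $\mathcal I$. By \eqref{NZ}, $N_r\le C(1+W)+Z_T$ for large $T$. By \eqref{ux}, $T^{\kappa/2}\int_{T/2}^T\varpi_r\dd r\to0$. Hence a.s.
\[
Z_T\le C_2\eps+o(1)\,(1+W+Z_T).
\]
As $\eps$ is arbitrary, $Z_T\to0$ a.s. along $\mathcal I$.

Now let $t$ be large and $|x|\le t^2$. There is $(T,f_{x'})\in\mathcal I$ with $T\ge t$ and $T-t+|x-x'|\le Ct^{-\kappa-1}$. Since $f$ is smooth, $\|P_{T-t}f_{x'}-f_x\|_\infty\le Ct^{-\kappa-1}$. Since $\gamma_t\|X_t\|$ is a.s. bounded, \eqref{NZ} gives the asserted limit uniformly over $|x|\le t^2$.

For the remaining $x$, let $\psi(y)=\sum_{l=1}^d\cosh y_l$. The non-negative martingale $e^{-(\lambda+1/2)t}\la\psi,X_t\ra$ is a.s. bounded. Hence $t^\kappa X_t(\{|y|>t^2/2\})\to0$ a.s., and both terms in the statement tend to $0$ uniformly over $|x|>t^2$.
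\end{pf}

\section{Concluding remarks}

In the setting of \cite{RSZ}, a finite mean gives a single normalization under which the total mass and the local mass both converge almost surely. When the population disperses, this statement separates into three. The local mass always has a normalization in probability. Almost sure convergence at a fixed place is equivalent to $L\log\log L$, and in that case Theorems \ref{weak} and \ref{main} together show that $\Gamma_t\sim\gamma_t$. For Brownian motion, almost sure convergence uniformly in space is equivalent to $L(\log L)^{d/2}$.

Our results do not cover every process without discrete spectrum. We have allowed the motion and the linear term $\alpha$ to be inhomogeneous, but, unlike in \cite{RSZ}, the coefficients $\beta$ and $n$ do not depend on position. If $n$ does, truncation produces a space-dependent potential which need not be integrable in time, and heat kernel bounds for the perturbed motion would be required. We have also assumed that $\phi$ is bounded away from $0$ and $\infty$, which excludes Brownian motion killed outside a cone and Brownian motion on hyperbolic space. We do not know the exact criterion in those cases.

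\end{document}
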